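\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{THM}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Components of semisimple Hessenberg varieties]{A short proof of the Insko--Precup theorem on semisimple Hessenberg varieties}
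\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Insko and Precup found the irreducible components of every semisimple Hessenberg variety for the standard Hessenberg space and showed that they are smooth. We give a short proof of their theorem, in all Lie types, using only textbook facts about algebraic groups. One classical lemma on unipotent orbits makes the Hessenberg condition linear, and each component is then a homogeneous bundle over the flag variety of the centralizer. The argument also shows that nonempty intersections of components are smooth and irreducible.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Insko and Precup \cite{IP19}, which describes the components and the singular points of a family of Hessenberg varieties. We recover the full statement, including the indexing of the components, without using any earlier result about Hessenberg varieties.

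Let $G$ be a connected complex reductive group with Borel subgroup $B$, Weyl group $W$, simple roots $\Delta$, and flag variety $\B=G/B$. Write $\fg$ and $\fb$ for the Lie algebras of $G$ and $B$, and $g\cdot X$ for the adjoint action. For a semisimple element $S\in\fg$ we study the reduced variety
\[
\B(S)=\{gB\in\B : g^{-1}\cdot S\in H_\Delta\},
\qquad\text{where}\quad
H_\Delta=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}
\]
is the \emph{standard Hessenberg space}.

For regular $S$, De Mari, Procesi, and Shayman \cite{DPS92} identified $\B(S)$ with the smooth toric variety of the Weyl chambers. For arbitrary $S$, the Schubert cells $C_w=BwB/B$ cut out an affine paving of $\B(S)$, by work of Tymoczko \cite{Tym06} in type $A$ and Precup \cite{Pre13} in general. Insko and Precup built on these results. Later, Insko, Precup, and Woo \cite{IPW24} described the cell closures when $S$ is replaced by any regular element, and Gagnon, Woo, and Zhuang \cite{GWZ26} found the components for subregular matrices. As far as we know, the original proof has remained the only one that covers all semisimple elements.

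Conjugate $S$ so that its centralizer $M$ is a standard Levi subgroup, and let ${}^MW$ be the set of shortest representatives of the cosets $W_M\backslash W$. For $v\in{}^MW$ let $R(v)$ be the set of simple roots that $v$ makes negative, and put
\[
\X_v=M\bigl(\overline{C_v\cap\B(S)}\bigr),\qquad
O(v)=\{\tau\in{}^MW\cap vW_{R(v)} : \tau\neq v,\ R(\tau)\subseteq R(v)\}.
\]
Finally, let $\cS={}^MW\setminus\bigcup_{v\in{}^MW}O(v)$.

\begin{THM}[Insko--Precup]
The irreducible components of $\B(S)$ are the varieties $\X_v$ with $v\in\cS$. For distinct $\tau,v\in{}^MW$ one has $\X_\tau\subseteq\X_v$ if and only if $\tau\in O(v)$. Every $\X_v$ is smooth, and a point of $\B(S)$ is singular if and only if it lies on more than one component.
\end{THM}

This is the main theorem of \cite{IP19}, in the detailed form of Theorems 3.16 and 4.5 there. It follows from Theorems \ref{thm:components} and \ref{thm:smooth} and Corollary \ref{cor:singular} below. Remark \ref{rem:O} checks that our definition of $O(v)$ agrees with the original one.

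The proof in \cite{IP19} takes as input the affine paving with its dimension formula, together with smoothness \cite{DPS92} and irreducibility \cite{AT10} in the regular case. It then uses an induction on the heights of roots to locate $C_v\cap\B(S)$, a cell-by-cell analysis to decide containments, and a factorization of local coordinates at torus-fixed points to prove smoothness. We replace the inputs and these three steps by two observations.
\begin{itemize}
\item On suitable cells and charts, $g^{-1}\cdot S$ can itself serve as the coordinate, so that the Hessenberg condition is linear. This locates $C_v\cap\B(S)$ and covers its closure by affine spaces.
\item The variety $\X_v$ is the entire preimage in $\B(S)$ of a closed $M$-orbit in a partial flag variety. This gives closedness, smoothness, and the containments.
\end{itemize}

The idea of placing $\overline{C_v\cap\B(S)}$ in the flag variety of the Levi subgroup attached to $R(v)$ is due to Insko and Precup \cite[Theorem 3.10]{IP19}, and our bundle is a global form of the local product decomposition in their proof of smoothness. The lemma behind the first observation is classical, and we include its proof.

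Section \ref{sec:background} fixes notation and proves that lemma. Section \ref{sec:components} finds the components, and Section \ref{sec:singular} treats smoothness and intersections. Section \ref{sec:examples} makes the answer explicit for $GL_n(\C)$.

\section{Background and Notation}\label{sec:background}

Fix a maximal torus $T\subseteq B$ with Lie algebra $\fh$, and let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. We do not distinguish an element of $W$ from a chosen representative in $G$. The facts recalled in the next two subsections are standard; see \cite{Bor91}.

\subsection{The centralizer}
After conjugation, $S\in\fh$ and $M=Z_G(S)$ is a standard Levi subgroup. Thus $M$ is connected, $MB$ is a subgroup of $G$, and the roots of $M$ form the set $\Phi_M=\{\gamma\in\Phi:\gamma(S)=0\}$. The group $M$ preserves $\B(S)$, and $\B(S)$ contains every $T$-fixed point $wB$. Write $B_M$, $U_M$, $U_M^-$ for the intersections of $M$ with $B$, $U$, $U^-$. The group $U_M$ has exactly one fixed point on $M/B_M$. We have
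\[
{}^MW=\{v\in W : v^{-1}(\Phi_M^+)\subseteq\Phi^+\}
\qquad\text{and}\qquad W=W_M\,{}^MW.
\]
For any $w\in W$, the roots that vanish on $w^{-1}\cdot S$ are those in $w^{-1}(\Phi_M)$.

\subsection{Cosets, charts, and cells}
A subset $J\subseteq\Delta$ determines a root subsystem $\Phi_J$, a subgroup $W_J\subseteq W$ that preserves $\Phi^+\setminus\Phi_J$, and a parabolic subgroup $P_J\supseteq B$. From now on a \emph{coset} means a set of the form $wW_J$. Note that
\begin{equation}\label{eq:cosets}
w'W_K\subseteq wW_J
\iff w'\in wW_J\text{ and }K\subseteq J
\iff w'P_K\subseteq wP_J.
\end{equation}
Let $U_J^-=U^-\cap P_J$. Its Lie algebra $\fu_J^-$ has roots $\Phi_J^-$. The closed subvariety $wP_J/B$ of $\B$ has $T$-fixed points $zB$ for $z\in wW_J$, and it is covered by their open neighborhoods $zU_J^-B/B\cong U_J^-$. Schubert cells can be written as
\begin{equation}\label{eq:cell}
C_w=w\,(U^-\cap w^{-1}Uw)\,B/B.
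\end{equation}

\subsection{Unipotent orbits}
The next lemma is best known for a regular element and a maximal unipotent subgroup; compare \cite[\S3.1]{CG97}.

\begin{Lem}\label{lem:orbit}
Let $V\subseteq U^-$ be a closed subgroup normalized by $T$, with Lie algebra $\fv$. If no root of $\fv$ vanishes on $A\in\fh$, then $u\mapsto u^{-1}\cdot A$ is an isomorphism of varieties $V\to A+\fv$.
\end{Lem}

\begin{proof}
Since $V=\exp\fv$ and $[\fv,A+\fv]\subseteq\fv$, the group $V$ acts on $A+\fv$. The stabilizer of $A$ has Lie algebra zero by hypothesis, so it is a finite unipotent group, hence trivial. The orbit of $A$ is therefore isomorphic to $V$ and is dense in $A+\fv$. It is also closed, as is every orbit of a unipotent group on an affine variety \cite[Proposition 4.10]{Bor91}.
\end{proof}

\section{Irreducible components}\label{sec:components}

We attach subvarieties of $\B(S)$ to certain cosets, and then recognize the $\X_v$ among them.

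\begin{Def}
A coset $F=wW_J$ is \emph{good} if
\begin{equation}\label{eq:good}
w^{-1}(\Phi_M^+)\subseteq\Phi^+\setminus\Phi_J.
\end{equation}
In that case we put $\Y_F=\B(S)\cap wP_J/B$ and $\X_F=M(\Y_F)$.
\end{Def}

Neither condition \eqref{eq:good} nor the two sets depend on the choice of $w\in F$.

\begin{Prop}\label{prop:fiber}
If $F$ is a good coset of $W_J$, then $\Y_F$ is smooth and irreducible of dimension $|J|$.
\end{Prop}

\begin{proof}
The open sets $\N_w=\B(S)\cap wU_J^-B/B$, for $w\in F$, cover $\Y_F$. Fix $w\in F$ and put $A=w^{-1}\cdot S$. A point $wuB$ lies in $\B(S)$ exactly when $u^{-1}\cdot A\in H_\Delta$. By \eqref{eq:good} no root in $\Phi_J$ vanishes on $A$, so Lemma \ref{lem:orbit} gives
\[
\N_w\;\cong\;(A+\fu_J^-)\cap H_\Delta\;=\;A+\bigoplus_{\alpha\in J}\fg_{-\alpha}\;\cong\;\C^{|J|}.
\]
Hence $\Y_F$ is smooth of dimension $|J|$.

For $\alpha\in J$ we have $A\in\Lie(P_{\{\alpha\}})\subseteq H_\Delta$. So $\Y_F$ contains the projective line $wP_{\{\alpha\}}/B$, which joins $wB\in\N_w$ to $ws_\alpha B\in\N_{ws_\alpha}$. The reflections $s_\alpha$ with $\alpha\in J$ generate $W_J$, so $\Y_F$ is connected. Being smooth, it is irreducible.
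\end{proof}

\begin{Prop}\label{prop:cell}
For $v\in{}^MW$ the coset $F_v=vW_{R(v)}$ is good, and $\overline{C_v\cap\B(S)}=\Y_{F_v}$. In particular $\X_v=\X_{F_v}$.
\end{Prop}

\begin{proof}
Put $J=R(v)$, $A=v^{-1}\cdot S$, and $V=U^-\cap v^{-1}Uv$. The roots of $\fv=\Lie(V)$ are the negative roots that $v$ makes positive. None of them lies in $v^{-1}(\Phi_M)$, because $v^{-1}$ preserves signs on $\Phi_M$. They include all of $\Phi_J^-$, by the definition of $J$. Thus $F_v$ is good, $U_J^-\subseteq V$, and Lemma \ref{lem:orbit} applies to both of these groups. The definition of $J$ also gives
\[
\fv\cap H_\Delta=\bigoplus_{\alpha\in J}\fg_{-\alpha}\subseteq\fu_J^-.
\]

By \eqref{eq:cell}, a point of $C_v\cap\B(S)$ has the form $vuB$ with $u\in V$ and
\[
u^{-1}\cdot A\in(A+\fv)\cap H_\Delta\subseteq A+\fu_J^-.
\]
The bijection $V\to A+\fv$ of Lemma \ref{lem:orbit} maps $U_J^-$ onto $A+\fu_J^-$, so $u\in U_J^-$. Therefore $C_v\cap\B(S)=\B(S)\cap vU_J^-B/B$. This is a nonempty open subset of the closed irreducible variety $\Y_{F_v}$.
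\end{proof}

Next we relate $\X_F$ to $\Y_F$ by projecting to a partial flag variety.

\begin{Lem}\label{lem:projection}
Let $F=wW_J$ be good, let $\pi:\B\to G/P_J$ be the projection, and let $\cZ$ be the $M$-orbit of the point $wP_J$.
\begin{enumerate}
\item The stabilizer of $wP_J$ in $M$ is $B_M$, so that $\cZ\cong M/B_M$.
\item $\X_F=\B(S)\cap\pi^{-1}(\cZ)$, and this set is closed and irreducible.
\item $\Y_F$ is the set of $U_M$-fixed points of $\X_F$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{eq:good}, the stabilizer $M\cap wP_Jw^{-1}$ contains $B_M$ and contains no negative root subgroup of $M$. The only such parabolic subgroup of $M$ is $B_M$.

(2) The equality holds because $\pi$ is equivariant, $\B(S)$ is $M$-stable, and $\Y_F=\B(S)\cap\pi^{-1}(wP_J)$. By (1) the orbit $\cZ$ is projective, so $\X_F$ is closed. It is irreducible as the image of $M\times\Y_F$.

(3) By \eqref{eq:good}, $w^{-1}U_Mw$ lies in the unipotent radical of $P_J$, which acts trivially on $P_J/B$. So $U_M$ fixes $\Y_F$ pointwise. Conversely, a $U_M$-fixed point of $\X_F$ maps to the only $U_M$-fixed point $wP_J$ of $\cZ$, and hence lies in $\Y_F$.
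\end{proof}

\begin{Thm}\label{thm:components}
For good cosets $F$ and $F'$, we have $\X_{F'}\subseteq\X_F$ if and only if $F'\subseteq F$. For distinct $\tau,v\in{}^MW$, we have $\X_\tau\subseteq\X_v$ if and only if $\tau\in O(v)$. The irreducible components of $\B(S)$ are the pairwise distinct varieties $\X_v$ with $v\in\cS$. Equivalently, they are the $\X_F$ with $F$ a maximal good coset.
\end{Thm}

\begin{proof}
If $F'\subseteq F$, then $\Y_{F'}\subseteq\Y_F$ by \eqref{eq:cosets}, so $\X_{F'}\subseteq\X_F$. Conversely, suppose that $\X_{F'}\subseteq\X_F$. Taking $U_M$-fixed points gives $\Y_{F'}\subseteq\Y_F$, and then taking $T$-fixed points gives $F'\subseteq F$. Applied to $F_\tau$ and $F_v$, this proves the second assertion, again by \eqref{eq:cosets}. It also shows that $\X_v$ determines $v$, since $v$ is the unique longest element of $F_v$.

Write any $w\in W$ as $yv$ with $y\in W_M$ and $v\in{}^MW$. Since $MB$ is a group, $BwB\subseteq MBvB$, that is, $C_w\subseteq M(C_v)$. As $\B(S)$ is $M$-stable, we get
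\[
\B(S)=\bigcup_{v\in{}^MW}M\bigl(C_v\cap\B(S)\bigr)=\bigcup_{v\in{}^MW}\X_v .
\]
So $\{\X_v\}$ and the larger family $\{\X_F\}$ are finite covers of $\B(S)$ by closed irreducible subsets. The components are the maximal members of either one, and $\X_v$ is maximal in the first exactly when $v\in\cS$.
\end{proof}

\begin{Rem}\label{rem:O}
Let $J=R(v)$ and let $x$ be the shortest element of $vW_J$. In \cite{IP19}, the set $O(v)$ consists of the elements $\tau=xz\neq v$ of ${}^MW$ with $z\in W_J$ and $R(\tau)=R(z)$. Since $R(z)\subseteq J$ and $x$ preserves signs on $\Phi_J$, we have $R(z)=R(\tau)\cap J$. So $R(\tau)=R(z)$ means $R(\tau)\subseteq J$, and the two definitions agree.
\end{Rem}

\section{The singular locus}\label{sec:singular}

Smoothness now follows from the action of $M$.

\begin{Thm}\label{thm:smooth}
For every good coset $F=wW_J$, the variety $\X_F$ is a Zariski locally trivial bundle over $M/B_M$ with fiber $\Y_F$. It is smooth of dimension $|\Phi_M^+|+|J|$. In particular, $\X_v$ is smooth for every $v\in{}^MW$.
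\end{Thm}

\begin{proof}
We use Lemma \ref{lem:projection} and its notation. The map $u\mapsto uwP_J$ is an isomorphism from $U_M^-$ onto an open set $\Omega\subseteq\cZ$. Let $\sigma$ be its inverse. Then
\[
\Omega\times\Y_F\longrightarrow\X_F\cap\pi^{-1}(\Omega),\qquad (z,p)\longmapsto\sigma(z)p,
\]
is an isomorphism with inverse $x\mapsto\bigl(\pi(x),\sigma(\pi(x))^{-1}x\bigr)$. The $M$-translates of $\Omega$ cover $\cZ$, which proves local triviality. The rest follows from Propositions \ref{prop:fiber} and \ref{prop:cell}.
\end{proof}

\begin{Cor}\label{cor:singular}
A point of $\B(S)$ is singular if and only if it lies on at least two irreducible components.
\end{Cor}

\begin{proof}
Near a point on just one component, $\B(S)$ coincides with that component, which is smooth. At a point on two components the local ring is not a domain, so it is not regular.
\end{proof}

This completes the proof of the main theorem. The same tools identify the intersections. The first equality below recovers the formula in \cite[Corollary 4.6]{IP19}.

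\begin{Cor}\label{cor:intersections}
For good cosets $F$ and $F'$ we have $\X_F\cap\X_{F'}=M(\Y_F\cap\Y_{F'})$. This set is empty if $F\cap F'=\emptyset$. Otherwise $F\cap F'$ is a good coset and $\X_F\cap\X_{F'}=\X_{F\cap F'}$. Hence every nonempty intersection of components, with its reduced structure, is smooth and irreducible.
\end{Cor}

\begin{proof}
Any point of $\X_F\cap\X_{F'}$ has an $M$-translate in $\Y_F$. That translate is a $U_M$-fixed point of $\X_{F'}$, so it lies in $\Y_{F'}$ by Lemma \ref{lem:projection}. This gives the first equality. If the projective $T$-variety $\Y_F\cap\Y_{F'}$ is nonempty, then it has a $T$-fixed point, so $F$ meets $F'$. If $w\in F\cap F'$, write $F=wW_J$ and $F'=wW_K$. Then $F\cap F'=wW_{J\cap K}$ is good, and $P_J\cap P_K=P_{J\cap K}$ gives $\Y_F\cap\Y_{F'}=\Y_{F\cap F'}$. The last assertion follows by induction on the number of components.
\end{proof}

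\section{Examples and Applications}\label{sec:examples}

Let $G=GL_n(\C)$, and let $\mu_\lambda$ be the multiplicity of $\lambda$ as an eigenvalue of the diagonal matrix $S$. The maximal good cosets can be listed directly.

\begin{Cor}\label{cor:typeA}
The components of $\B(S)$ correspond to the sequences $(E_1,\dots,E_r)$ of nonempty sets of eigenvalues such that each $\lambda$ belongs to exactly $\mu_\lambda$ of the sets and any two consecutive sets meet. The component of such a sequence has dimension $\sum_\lambda\binom{\mu_\lambda}{2}+n-r$.
\end{Cor}

\begin{proof}
Cutting the list $w(1),\dots,w(n)$ after each position $i$ with $\alpha_i\notin J$ identifies the coset $wW_J$ with an ordered partition of $\{1,\dots,n\}$ into $r=n-|J|$ blocks. Condition \eqref{eq:good} says that $i$ lies in an earlier block than $j$ whenever $i<j$ and $S_{ii}=S_{jj}$. Replacing each $i$ by $S_{ii}$ therefore identifies the good cosets with the sequences of nonempty sets in which each $\lambda$ occurs $\mu_\lambda$ times. Cosets are enlarged by merging consecutive blocks, and the result is good exactly when the merged sets of eigenvalues are pairwise disjoint. Now apply Theorems \ref{thm:components} and \ref{thm:smooth}.
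\end{proof}

\begin{example}
Let $S=\operatorname{diag}(a,a,b,b)$ with $a\neq b$. The components correspond to $(ab\,|\,ab)$, $(a\,|\,ab\,|\,b)$, and $(b\,|\,ab\,|\,a)$, and have dimensions $4$, $3$, and $3$. The first coset meets the other two in the one-element cosets $(a\,|\,b\,|\,a\,|\,b)$ and $(b\,|\,a\,|\,b\,|\,a)$, and the last two are disjoint. By Corollaries \ref{cor:singular} and \ref{cor:intersections}, the singular locus is a disjoint union of two copies of $M/B_M\cong\mathbb P^1\times\mathbb P^1$. This agrees with \cite[Example 4.7]{IP19}.
\end{example}

\begin{example}
Suppose that one eigenvalue $a$ is double and the other $n-2$ are simple. Consecutive sets can share only $a$, so $r=2$, and each simple eigenvalue may be placed in either set. There are thus $2^{n-2}$ components, all of dimension $n-1$. This is the semisimple case of \cite[Theorem 1.1]{GWZ26}.
\end{example}

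\end{document}
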